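\documentclass[oneside,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\hL}{\widehat{\Lambda}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Area}{Area}

\title[Cobordisms and ruling polynomials]{Exact Lagrangian cobordisms and the coefficients of the ruling polynomial}
\author{Claude}
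\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An exact Lagrangian cobordism with Maslov number $0$ is known to give inequalities between certain values of the graded ruling polynomials of its ends. We prove that it gives an inequality between every pair of corresponding coefficients. The cobordism need not be decomposable or regular. The proof identifies the ruling polynomial with a count of solutions of an elliptic equation for Legendrian surfaces, and adapts the equation to the cobordism.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Lambda$ be a Legendrian link in $(\R^3,\ker(dz-y\,dx))$ with a Maslov potential. Its ruling polynomial \cite{CP} is
\[
R_\Lambda(z)=\sum_\rho z^{-\chi(\rho)},\qquad \chi(\rho)=\#(\text{right cusps})-\#(\text{switches}),
\]
where $\rho$ runs over the $\Z$-graded normal rulings. We study how this polynomial changes along an exact Lagrangian cobordism $\Sigma$ from $\Lambda_-$ to $\Lambda_+$ with Maslov number $0$.

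For knots, Pan \cite{Pan} proved that the functor $\mathcal{A}ug_+(\Lambda_-)\to\mathcal{A}ug_+(\Lambda_+)$ induced by $\Sigma$ is injective on equivalence classes of objects. Counting augmentations as in \cite{NRSS} then gives
\begin{equation}\label{pan}
R_{\Lambda_-}(q^{1/2}-q^{-1/2})\le q^{-\chi(\Sigma)/2}R_{\Lambda_+}(q^{1/2}-q^{-1/2})
\end{equation}
for every prime power $q$. This was extended to links in \cite{CSLL}. Li \cite{Li} included local systems on $\Sigma$ and obtained a fully faithful functor of sheaf categories. It induces an open immersion of moduli stacks, which Casals \cite{Cas} showed to be closed for decomposable concordances but not for all concordances. Counting points of these stacks again compares values of the two polynomials.

Comparisons of the rulings themselves have required extra hypotheses. Rulings extend injectively over the decomposable cobordisms of \cite{EHK}, and Breen \cite{Bre} showed that counts of rulings do not decrease along regular cobordisms. However, non-regular concordances exist, even between fillable knots \cite{DRG}. A drop in the number of rulings was proposed in \cite{BLL} as a way to detect non-decomposable cobordisms. We show that for graded rulings no such drop occurs. Write $P\preceq P'$ if all coefficients of $P'-P$ are non-negative.

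\begin{thm}[see Theorem \ref{main}]\label{thm1}
Let $\Sigma$ be an exact Lagrangian cobordism with Maslov number $0$ between Legendrian links $\Lambda_-$ and $\Lambda_+$, whose Maslov potentials are induced by a grading of $\Sigma$. Then
\[
z^{-\chi(\Sigma)}R_{\Lambda_-}(z)\preceq R_{\Lambda_+}(z).
\]
Equivalently, there is an injection from the rulings of $\Lambda_-$ to those of $\Lambda_+$ that adds $\chi(\Sigma)$ to the Euler characteristic.
\end{thm}

At $z=q^{1/2}-q^{-1/2}$ this gives \eqref{pan} with the right side divided by $(q-1)^{-\chi(\Sigma)}$. The theorem says more than these evaluations do. For instance, with $\chi(\Sigma)=0$, the polynomials $2z^{-1}$ and $z^{-1}(1+z^2)^2$ satisfy \eqref{pan} for every $q$, but they are excluded by Theorem \ref{thm1}. We also obtain a criterion for Pan's functor to be surjective.

\begin{cor}[see Corollary \ref{equiv}]
Suppose that two Legendrian knots with rotation number $0$ have the same number of graded rulings. Then any Lagrangian concordance between them induces an equivalence of the categories $H^*\mathcal{A}ug_+$ over every finite field.
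\end{cor}

Theorem \ref{thm1} follows from a geometric description of the ruling polynomial. Roughly, a set of immersed exact Lagrangian fillings is \emph{compatible} if all Reeb chords of the union of their Legendrian lifts have degree at most $0$; see Definition \ref{compat}. Attaching an embedded cobordism preserves this property.

\begin{thm}[see Theorem \ref{char}]\label{thm2}
The coefficient of $z^k$ in $R_\Lambda$ is the largest size of a compatible family of fillings of $\Lambda$ with Euler characteristic $-k$.
\end{thm}

To prove this we consider Legendrian surfaces in $\R^5$ whose Lagrangian phase is prescribed by an ambient function that increases along the Reeb flow. Every compatible family is close to a set of solutions of such an equation. The maximum principle makes the solutions nondegenerate, and bounds the growth of their areas when the equation is deformed. We can therefore move two families to the same equation, where sheaf theory shows that one contains the other.

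Several ingredients are borrowed. The equation is a variant of the one for Lagrangian self-expanders, and its solutions are pseudoholomorphic curves of the kind studied in \cite{Bel}. Deducing uniqueness from the relation between phases and Floer degrees is due to Thomas and Yau \cite{TY}; for expanders see \cite{IJO}. Opening a Lawlor neck \cite{Law} at a double point, according to the value of a bounding cochain, is part of Joyce's program \cite{Joy}. Counts of surfaces are related to knot polynomials in \cite{ES} and, conjecturally, in \cite{Fin}. Pan and Rutherford \cite{PR} showed that augmentations come from immersed fillings. Our induction on fronts is a one-directional version of the skein arguments in \cite{Rut,Hai}.

The method uses a real-valued phase. We do not treat cobordisms with nonzero Maslov number, nor rulings that are only periodically graded.

{\bf Outline.} Section 2 introduces compatible families, and Section 3 studies the sheaves carried by fillings. Section 4 contains the analysis of the phase equation. In Section 5 we construct a largest compatible family and prove the theorems.

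\section{Fillings and exact Lagrangian cobordisms}

\subsection{Phases and degrees}

Give $J^1\R^2$ coordinates $(x,\xi,u)$ and the contact form $\alpha=du-\xi\cdot dx$. We call $u$ the {\bf height}, write $p=x+i\xi\in\C^2$, and equip $\C^2$ with its flat metric and $\Omega=dp_1\wedge dp_2$. A contact chart is {\bf strict} if it preserves the contact form. A {\bf grading} of a Legendrian surface is a real lift $\theta$ of the argument, modulo $\pi$, of $\Omega$ on its tangent planes. On a sheet $u=f(x)$ of the front,
\[
\theta=\arctan\lambda_1+\arctan\lambda_2-\pi\mu,
\]
where the $\lambda_j$ are the eigenvalues of the Hessian of $f$ and $\mu$ is the Maslov potential. All Legendrians below are graded.

A {\bf chord} $c$ is a pair of points over the same $p$ with heights $u_+>u_-$. Its length is $u_+-u_-$. In a suitable unitary basis, the lower and upper tangent planes project to $\R^2$ and $e^{i\beta_1}\R\oplus e^{i\beta_2}\R$ with $\beta_j\in(0,\pi]$. The {\bf degree} of $c$ is the integer
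\[
|c|=\frac{\beta_1+\beta_2-(\theta_+-\theta_-)}{\pi}-1 .
\]
It is defined for degenerate chords too, and it is upper semicontinuous under perturbation. Note that
\begin{equation}\label{deg}
|c|<0\ \Longrightarrow\ \theta_+>\theta_-\ \Longrightarrow\ |c|\le 0 .
\end{equation}
For a nondegenerate chord between sheets $f_+>f_-$ we recover the usual formula $|c|=\mu_+-\mu_-+\operatorname{ind}(f_+-f_-)-1$. We also use this formula for chords of links.

\subsection{Compatible families}

Let $D\subset\R^2$ be the closed unit disk. Write $x=e^t(\cos\phi,\sin\phi)$ and $\xi\cdot dx=h\,dt+y\,d\phi$, so that $h=\xi\cdot x$. We regard links in $\R^3$ as links in $J^1S^1$ lying over an interval. A Legendrian surface transverse to the levels of $t$ is the trace of a family of Legendrian curves, its {\bf slices}. The {\bf cone} over $\Lambda$ is the trace of the links $e^{2t}\Lambda$, where the factor multiplies $y$ and $u$. It satisfies $h=2u$, so it has no chords. Let $\ell_\Lambda$ be the length of the shortest chord of $\Lambda$.

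\begin{defn}
A {\bf filling} of $\Lambda$ is a compact, properly embedded Legendrian surface $S\subset J^1D$, transverse to the boundary, such that
\begin{itemize}
\item forgetting $h$ identifies $\partial S$ with the graded link $\Lambda$;
\item the {\bf slope} $\eta=(h-2u)|_{\partial S}$ satisfies $|\eta|<\ell_\Lambda/4$.
\end{itemize}
A {\bf nodal filling} is defined in the same way, except that it has one interior double point, at which the two tangent planes are transverse in $\ker\alpha$.
\end{defn}

A filling may have chords, so its Lagrangian projection is only immersed. We allow closed components for now.

\begin{defn}\label{compat}
A finite set $\cS$ of fillings of sublinks of a link $\hL$ is {\bf compatible} if its members are conical near the boundary, and if every $p\in\C^2$ has a neighborhood over which their union is of one of two kinds:
\begin{enumerate}
\item two disjoint smooth sheets joined by a single chord, which is nondegenerate and has degree at most $0$;
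\item a set on which the height, the tangent plane and the grading are H\"older functions of $p$.
\end{enumerate}
The {\bf weight} of a finite set of fillings is $\sum_S z^{-\chi(S)}$.
\end{defn}

Condition (2) allows different members to coincide on open sets.

An {\bf exact Lagrangian cobordism} is an embedded surface $\Sigma\subset\R_\tau\times\R^3$ that is cylindrical over $\Lambda_\pm$ outside a compact set, and on which $e^\tau(dz-y\,dx)=dg$ for a function $g$ that is constant on each of the two ends.

\begin{lem}\label{attach}
Let $\Sigma$ be a graded exact Lagrangian cobordism from $\Lambda_-$ to $\Lambda_+$. If $\Lambda_-$ has a compatible family of fillings of weight $P$, then $\Lambda_+$ has one of weight $z^{-\chi(\Sigma)}P$.
\end{lem}

\begin{proof}
Send $(\tau,x,y,z)\in\Sigma$ to the point with coordinates
\[
(t,\phi,h,y,u)=(\tau/2,\ x,\ 2e^\tau z,\ e^\tau y,\ e^\tau z-g).
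\]
The image is Legendrian, and it has no chords because $\Sigma$ is embedded. Its ends are cones, up to translation in $u$. Such translations and the dilations $(p,u)\mapsto(\lambda p,\lambda^2u)$ preserve compatibility. After applying them we can attach this surface to every member of the family.
\end{proof}

\begin{lem}\label{damp}
Let $P_1,\dots,P_k$ be connected fillings of sublinks of $\hL$, with slopes $|\eta_i|<\ell_{\hL}/4$. Suppose that their interiors are disjoint, that all chords of their union have degree at most $0$, and that $\eta_i-\eta_j$ has only simple zeros wherever it is defined, for $i\ne j$. Then the $P_i$ can be isotoped through fillings to a compatible family.
\end{lem}

\begin{proof}
A strict chart $J^1\hL$ around $\hL$ induces a strict chart around its cone. In this chart $P_i$ is, near $t=0$, the $1$-jet of a function $t\psi_i(t,\cdot)$ with $\psi_i(0,\cdot)=\eta_i$. Fix a small $\delta$ and cut off $\psi_i-\eta_i$ over $-2\delta\le t\le-\delta$. Then replace $t\eta_i$ by $-g(t)\eta_i$. Here $g=-t$ for $t\le-\delta$, $g=0$ for $t\ge-\delta/4$, $-2\le g'<0$ in between, and $g=\exp(1/(t+\delta/4))$ just to the left of $-\delta/4$.

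The bound on the slopes prevents chords from appearing near the chords of $\hL$. Any other chord or intersection in $-2\delta\le t<-\delta/4$ would be a critical point of the difference of two of our functions. There are none for small $\delta$, since $|\eta_i-\eta_j|+|d(\eta_i-\eta_j)|$ is bounded below. Near $t=-\delta/4$, the gradient of such a difference is at least a multiple of $g$, while its $2$-jet is $O(g^{1/2})$. This gives the H\"older condition.

The remaining parts of the surfaces are compact and disjoint. A small generic perturbation makes their chords nondegenerate and removes triple points of the projection. The degrees remain at most $0$ by semicontinuity.
\end{proof}

\section{Sheaves carried by fillings}

\subsection{Sheaves and interleavings}

A sheaf means an object of the derived category of sheaves of $\F_2$-vector spaces that vanishes for $u\ll0$. We identify $(x,\xi,u)$ with the ray through the covector $du-\xi\cdot dx$, and ignore the zero section in singular supports \cite{KS}. A sheaf has {\bf rank one} along a Legendrian if that Legendrian is its singular support and, along each sheet $u=f(x)$, it is microlocally isomorphic to $(\F_2)_{\{u\ge f\}}[-\mu]$.

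Let $X(\Lambda)$ be the set of isomorphism classes of sheaves on $S^1\times\R$ of rank one along $\Lambda$. It is finite, by the combinatorial model of \cite[Section 3]{STZ}. A filling or nodal filling $S$ {\bf carries} $F\in X(\Lambda)$ if some sheaf $G$ on $\operatorname{int}D\times\R$ has singular support in $S$ and boundary value $F$. The boundary value is the restriction to $S^1\times\R$ of the direct image of $G$. Microlocal rank is locally constant, so $G$ has rank one along every component of $S$ that has boundary. A set of fillings of $\Lambda$ is {\bf complete} if every $F\in X(\Lambda)$ is carried by one of them.

Let $T_a$ be translation by $a$ in $u$. For $a\ge0$ there is a canonical map $G\to T_aG$. The {\bf interleaving distance} between $G$ and $G'$ is the infimum of those $a$ for which there are maps $G\to T_aG'$ and $G'\to T_aG$ whose two composites are canonical. We use the following results.

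\begin{enumerate}
\item[(S1)] Contact isotopies act on sheaves and move their singular supports accordingly. A sheaf on a slice extends uniquely over the trace of a Legendrian isotopy \cite{GKS}. In particular, isotopic fillings carry the same sheaves, since the Hamiltonian of the isotopy can be taken to vanish on $\{t=0\}$.
\item[(S2)] Let $S$ be a closed embedded graded Legendrian in the $1$-jet space of a closed manifold. For small $a>0$ there is a sheaf of rank one along $S\cup T_aS$, where the potential of $T_aS$ is raised by $1$ \cite[Parts 10--11]{Gui}.
\item[(S3)] Every Cauchy sequence $G_n$ for the interleaving distance has a limit. The singular support of any limit lies in the set of limit points of the singular supports of the $G_n$ \cite{AI,GV}.
\item[(S4)] If $F$ and $F'$ have singular support in $\Lambda$ and $0\le a<\ell_\Lambda$, then $\Hom(F,F')\to\Hom(F,T_aF')$ is bijective. This is a standard consequence of the microlocal Morse lemma; see \cite{Gui}. Hence such sheaves are isomorphic if their distance is $0$.
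\end{enumerate}

\subsection{Two sheets}\label{two}

Suppose that a box $B\times I$, with $B$ a disk or an interval, meets a front in only two sheets. By \cite[Section 3]{STZ}, a rank one sheaf on the box is given by the following data.
\begin{itemize}
\item A map $W\to A$ of constant complexes. The top stalk is $A$ and the bottom stalk is the cone of this map.
\item Over each component of the set where the sheets are apart, a rank one local system $M$ and a map $M\to W$ whose cone has rank one. The degrees of $M$ and of this cone are the potentials of the upper and lower sheets. The stalk between the sheets is the cone of $M\to A$.
\end{itemize}
The two maps to $W$ on the two sides of a crossing must add up to an isomorphism. If there is a cusp, $W$ must be acyclic. In all cases $W$ is either acyclic or has two-dimensional cohomology. It can be acyclic only if the upper potential exceeds the lower one by $1$.

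Near the node of a nodal Legendrian surface $S$, choose a strict chart in which the two branches are the $1$-jets of $\pm|x|^2/2$. For small $d,a>0$, replace them near the node by one of
\begin{equation}\label{models}
u=\pm\tfrac12(|x|^2+d),\qquad u=\pm\tfrac12(|x|^2-d),\qquad u=\pm g_a(|x|),
\end{equation}
where $g_a(r)=\int_{\sqrt a}^r\sqrt{v^2-a}\,dv$ for $r\ge\sqrt a$. After cutting off, we obtain three embedded surfaces, called the {\bf separation}, the {\bf lens} and the {\bf neck}. The front of the neck has a circle of cusps.

\begin{lem}\label{node}
\begin{enumerate}
\item Every $F$ carried by a nodal filling is carried by its lens or by its neck.
\item If the short chord of the separation has nonzero degree, then a rank one sheaf along the separation gives one along the lens.
\end{enumerate}
\end{lem}

\begin{proof}
By (S1) we may apply a compactly supported contact isotopy, and so assume that the chart is the standard one up to translation. After a perturbation, no other part of the front passes through the origin. In both cases the sheaf is then given by constant data $W\to A$ over a small disk and by $M\to W$ over the punctured disk.

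If $W$ is acyclic, the same data define a sheaf along the neck. Otherwise choose a constant rank one $M'\to W$ that is complementary to $M$ at one point. It is complementary everywhere, because the punctured disk is connected. Using $M'$ inside the double circle gives a sheaf along the lens. In (2) the potentials do not differ by $1$, so $W$ is not acyclic.
\end{proof}

\subsection{Uniqueness and existence}

\begin{prop}\label{inter}
Let $G$ and $G'$ have rank one along fillings $S$ and $S'$ of $\Lambda$, with the same boundary value $F$. Let $\delta>0$, and suppose that every chord of $S\cup S'$ of length at least $\delta$ has degree at most $0$. Then the distance between $G$ and $G'$ is at most $\delta$.
\end{prop}

\begin{proof}
Extend the surfaces and sheaves slightly beyond $\partial D$ using (S1). The sheaves vanish for $u\gg0$, because $\Lambda$ lies over an interval. On the space with coordinates $(x,u,a)$, take the internal Hom from $G(x,u)$ to $G'(x,u-a)$. Let $\cH$ be its direct image under the map forgetting $u$. By \cite[Propositions 5.4.4 and 5.4.14]{KS}, the singular support of $\cH$ consists of positive multiples of covectors
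\[
-da+(\xi-\xi')\cdot dx\quad\text{at }(x,u-u'),\qquad (x,\xi,u)\in S,\quad (x,\xi',u')\in S'.
\]
Let $\cV$ be the direct image with compact supports of $\cH|_{\operatorname{int}D\times\R}$ on the $a$-axis. Extension by zero adds non-negative multiples of $dt$ along $\partial D$. So for $a>0$ the sheaf $\cV$ is locally constant, except at lengths of chords from $S'$ up to $S$ and at lengths of chords of $\Lambda$ with $h\le h'$. The latter do not occur, since $h-h'=2a+\eta-\eta'>0$.

The chord lengths of $\Lambda$ and of $S\cup S'$ form a null set, by Sard's theorem. For $a>0$ outside this set, non-characteristic restriction gives an exact triangle
\begin{equation}\label{triangle}
\cV_a\longrightarrow \operatorname{RHom}(G,T_aG')\longrightarrow \operatorname{RHom}(F,T_aF).
\end{equation}
We claim that if also $a>\delta$, then $\cV_a$ lies in degrees at least $2$.

A small Hamiltonian perturbation of $S'$ in the interior does not change $\cV_a$, since it creates no chord of length $a$. So we may assume that the chords longer than $a$ are nondegenerate and end at generic points of the fronts. They still have degree at most $0$. At such a chord $c$, the sheaf $\cH$ is microlocally the constant sheaf on $\{a>f_+-f_-\}$, placed in degree $\mu_--\mu_+$. Hence the cone of the map from the stalk of $\cV$ just below the length of $c$ to the stalk just above it lies in degree
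\[
2-\operatorname{ind}(f_+-f_-)+\mu_--\mu_+=1-|c|\ge1 .
\]
Since $\cV_a=0$ for large $a$, the claim follows by descending induction.

By \eqref{triangle}, restriction $\Hom(G,T_aG')\to\Hom(F,T_aF)$ is bijective. The same holds for the pairs $(G',G)$, $(G,G)$ and $(G',G')$. For generic $a>\delta$, lift the canonical map $F\to T_aF$ to maps $G\to T_aG'$ and $G'\to T_aG$. Their composites restrict to the canonical map, so they are canonical.
\end{proof}

\begin{prop}\label{exist}
If all chords of a filling $S$ have degree at most $0$, then there is a sheaf of rank one along $S$.
\end{prop}

\begin{proof}
By Lemma \ref{damp} and a perturbation, we may assume that $S$ is conical near the boundary and that its chords are nondegenerate with distinct lengths. Continue $S$ by a piece of its cone, make it independent of $t$, and reflect. This gives a closed embedded graded Legendrian $\widehat S\subset J^1S^2$. By (S2) there is a rank one sheaf along $\widehat S\cup T_a\widehat S$ for some small $a$.

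Let $\beta\ge0$ equal $1$ on $D$, decrease with $t$ over the added cone, and vanish elsewhere. Raise the second copy by the $1$-jet of $s\beta$, with $s$ increasing from $0$. The two copies never meet over the cone. Indeed, a meeting would give two points of the cone with $u-u'=a+s\beta$ and $h-h'=s\,\partial_t\beta\le0$, contradicting $h=2u$. So the copies meet only when $a+s$ is the length of a chord $c$ of $S$. At that moment we pass from a separation, whose short chord has degree $|c|-1\ne0$, to the corresponding lens. By (S1) and Lemma \ref{node}(2), there is a sheaf for all large $s$. Over $D$ the second copy then lies above the first, and we cut the sheaf at a height between them.
\end{proof}

\begin{cor}\label{unique}
\begin{enumerate}
\item A filling whose chords have degree at most $0$ carries some element of $X(\Lambda)$ and has no closed component.
\item If two fillings carry the same element, and all chords of their union have degree at most $0$, then they are equal.
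\end{enumerate}
\end{cor}

\begin{proof}
By (S3), sheaves at distance $0$ have the same singular support. A closed component is a filling of the empty link. By Propositions \ref{exist} and \ref{inter}, it would be the singular support of a sheaf at distance $0$ from the zero sheaf. This is impossible. The other assertions follow from the same two propositions.
\end{proof}

\section{The phase equation}

\subsection{Backgrounds and solutions}

Fix a link $\hL$. The cone over $\hL$ projects injectively to $\C^2$. We can therefore choose $\Theta^0\in C_c^\infty(\C^2)$ equal to its grading over $1/4\le|x|\le1$. Put
\[
\Theta^m=\Theta^0+m(u-h/2).
\]
Fix $C_0$ so large that $|\xi|<C_0$ on the support of $\Theta^0$. The number $m$ will be large, depending only on $\hL$, $\Theta^0$ and $C_0$.

\begin{defn}
A {\bf background} is a smooth function $\Theta$ on $J^1\R^2$ with $\partial_u\Theta>0$ that equals $\Theta^m$ outside $\{|x|\le1/3,\ |\xi|\le C_0,\ |u|\le C_0\}$. We also allow a {\bf perturbation} to be added to a background. This is a sufficiently $C^1$-small smooth function, supported in $|\xi|\le C_0+2$, with bounded derivatives of all orders.
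\end{defn}

The form $\operatorname{Re}(e^{-i\Theta}\Omega)$ is the K\"ahler form of an orthogonal complex structure $I$ on $\ker\alpha\cong\C^2$. The $I$-complex lines are the Lagrangian planes of phase $\Theta$. As boundary condition we use the Legendrian surface
\[
K=\{t=0,\ (\phi,y,u)\in\hL,\ |h-2u|<c_0/m\}.
\]
At a point of $K$, consider the Lagrangian planes that meet $TK$ in a line other than $\R\partial_h$. They form a contractible set. Their phases, lifted using the potential of $\hL$, fill the open interval between two consecutive lifts of the phase of $TK$. Where $h=2u$, the tangent plane of the cone is one of them. So for a small $c_0$, independent of large $m$, the value of $\Theta$ lies in this interval everywhere on $K$. Then $TK$ is nowhere $I$-complex, and any $I$-complex line among these planes has lifted phase exactly $\Theta$.

A {\bf curve} is a smooth map $f$ from a compact Riemann surface to $J^1D$, nonconstant on each component and with boundary in $K$, such that $f^*\alpha=0$ and $df$ is $I$-linear. We grade it by $\theta=\Theta\circ f$. A {\bf solution} is a curve that is somewhere injective on each component, and whose boundary projects diffeomorphically onto a sublink of $\hL$, possibly empty. By \eqref{deg}, all chords of a union of immersed solutions have degree at most $0$.

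Extend $I$ to $J^1\R^2\times\R_\sigma$ by sending $\partial_\sigma$ to $\partial_u$. Then $K\times\R$ is totally real. For a pseudoholomorphic map $(f,\sigma)$ with boundary on it, we have $f^*\alpha=\pm*d\sigma$ and $f^*d\alpha=0$. Thus $\sigma$ is harmonic with Neumann boundary condition, so it is locally constant. Our curves are therefore exactly these pseudoholomorphic maps, up to translation in $\sigma$. The local theory of \cite[Chapter 2]{MS} applies to them.

Let $V$ be $i$ times the gradient of $\Theta$ along $\ker\alpha$. The term $m(u-h/2)$ contributes $mp/2$ to $V$. The projection of a solution to $\C^2$ has mean curvature $H=i\nabla\theta=V^\perp$. Hence for a function $g$ of $p$,
\begin{equation}\label{ambient}
\Delta g+\langle V,\nabla g\rangle=\operatorname{tr}_{TS}\operatorname{Hess}g+dg(V),
\end{equation}
where $\Delta$ and $\nabla$ are intrinsic. A Legendrian variation $Y$ with $w=\alpha(Y)$ has normal part $i\nabla w$ and changes $\theta$ by $\Delta w$. The linearization of $\theta-\Theta$ is therefore
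\[
\cL w=\Delta w+\langle V,\nabla w\rangle-(\partial_u\Theta)\,w,\qquad w|_{\partial S}=0 .
\]
In conformal coordinates, $|df|^2\cL$ is elliptic with smooth coefficients, even at branch points.

Legendrians near an immersed solution $S$ are $1$-jets of functions in a strict chart $J^1S$. We choose the chart so that $K$ is the conormal of $\partial S$. The maximum principle shows that $\cL$ is invertible. So an immersed solution has a locally unique smooth continuation when $\Theta$ varies.

\begin{lem}\label{convex}
For large $m$, every curve lies in $|\xi|\le C_0+1$. It meets $\{|x|=1\}$ only along its boundary, and transversally. Each boundary circle covers a component of $\hL$, with an orientation that does not depend on the curve. In particular, embedded solutions are fillings.
\end{lem}

\begin{proof}
The right side of \eqref{ambient} is positive for $g=|\xi|^2$ where $|\xi|\ge C_0+1$, and for $g=|x|^2$ where $|x|\ge1/2$. The maximum principle and the Hopf lemma give the first two assertions. They also show that $dt\circ I$ is negative on the oriented boundary. This $1$-form vanishes on $\partial_h$, because $d\alpha(\partial_h,I\partial_h)=0$. It is nowhere zero on $K$, because $TK$ is nowhere complex. So it orients $\hL$, and the third assertion follows.
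\end{proof}

\subsection{Estimates along a path}

Let $\Theta_0$ and $\Theta_1$ be unperturbed backgrounds. For each $p$, interpolate linearly between the inverses of the functions $u\mapsto\Theta_j(p,u)$. These inverses differ by at most $2C_0$. We get a path of backgrounds, to which we add a perturbation $b$ independent of $s$. The resulting path $\Theta_s$, $0\le s\le1$, satisfies
\begin{equation}\label{speed}
|\partial_s\Theta_s|\le3C_0\,\partial_u\Theta_s,\qquad \partial_s\Theta_s=0\ \text{ for }|x|\ge1/2 .
\end{equation}

\begin{lem}\label{gronwall}
For large $m$, a smooth family $S_s$ of immersed solutions satisfies
\[
|\partial_s\eta|\le \frac{c_0}{4m},\qquad \frac{d}{ds}\Area(S_s)\le C\,(1+\Area(S_s)),
\]
where $C$ depends only on the path of backgrounds.
\end{lem}

\begin{proof}
The variation satisfies $\cL w=\partial_s\Theta_s$. By \eqref{speed} and the maximum principle, $|w|\le3C_0$. Put $\kappa=m/20$ and $\psi=e^{-\kappa|x|^2}-e^{-\kappa}$. Where $|x|\ge1/2$, formula \eqref{ambient} gives
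\[
\cL\psi\le\kappa e^{-\kappa|x|^2}\bigl(4\kappa-m/4+O(1)\bigr)<0 .
\]
Hence $|w|\le3C_0\psi/(e^{-\kappa/4}-e^{-\kappa})$ there. Along the boundary we may take $Y=(\partial_s\eta)\partial_h$, and then $dw=(\partial_s\eta)\,dt$. So $|\partial_s\eta|=O(C_0\kappa e^{-3\kappa/4})$, which proves the first estimate.

The field $V$ is bounded on $|\xi|\le C_0+1$. Multiplying the equation by $w$ and integrating gives $\int|\nabla w|^2\le C\Area(S_s)$. The interior term $-\int\langle H,i\nabla w\rangle$ in the first variation of area is thus at most $C\Area(S_s)$. The boundary term is the integral of $\iota_Y\operatorname{Re}(e^{-i\Theta}\Omega)$ over $\partial S_s$. This form is bounded and vanishes on $\partial_h$, and $\partial S_s$ is a graph over a sublink of $\hL$. So the boundary term is bounded.
\end{proof}

\subsection{Generic paths and compactness}

We take $b$ in a separable Banach space of smooth functions, such as Floer's $C^\varepsilon$ space, chosen to contain a dense set of the compactly supported ones.

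\begin{lem}\label{generic}
For generic $b$, every solution for every $\Theta_s$ is either embedded, or immersed with a single double point at which the tangent planes are transverse. In the second case, the difference of the heights of the two branches of its continuation has nonzero derivative in $s$.
\end{lem}

\begin{proof}
We use the Sard--Smale theorem in the following form. Let $\Phi(e,b)$ be a smooth map between separable Banach spaces that is Fredholm in $e$. Then for generic $b$, the image of $\partial_b\Phi$ lies in the image of $\partial_e\Phi$ at every zero of $\Phi(\cdot,b)$. To see this, take a zero at which $d\Phi$ has corank $k$, and compose $\Phi$ with a projection onto the image of $d\Phi$. Locally the composite cuts out a manifold. At nearby zeros of $\Phi$ of corank $k$, its tangent space is $\ker d\Phi$. Countably many such manifolds suffice, and we take a common regular value of their projections to $b$.

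Apply this to the Cauchy--Riemann equation, where $e$ consists of the map $(f,\sigma)$, the complex structure of the domain, and $s$. For generic $b$, every solution has the following property. For each $\dot b$ there is a number $\dot s$ such that the solution has a first order deformation $Y$ corresponding to
\[
\dot\Theta=\dot b+\dot s\,\partial_s\Theta_s .
\]
As for the equation itself, the variation of $\sigma$ is harmonic with Neumann condition. So $Y$ preserves $f^*\alpha=0$. Thus $w=\alpha(Y)$ satisfies $dw=-d\alpha(Y,df)$, and it is the unique solution of the Dirichlet problem $\cL w=\dot\Theta\circ f$.

The $1$-jets of this solution at finitely many interior points can be prescribed by choosing $\dot\Theta$. Indeed, take local solutions of $\cL w=0$ with these jets. Cut them off in annuli consisting of injective immersed points. Then $\cL w$ extends to a compactly supported ambient function. Since $\dot s$ is a single number, there cannot be two independent linear conditions on such $1$-jets that hold for all first order deformations.

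At a branch point $dw=0$, which gives two conditions. So there are no branch points. Now repeat the argument with marked points included in $e$, and with equations in $\Phi$ requiring their images to coincide. A double point $f(q_1)=f(q_2)$ imposes $w(q_1)=w(q_2)$. If its tangent planes are not transverse, then they are equal, being complex lines, and also $dw(q_1)=dw(q_2)$. This excludes tangencies, triple points and pairs of double points. Finally, at a single double point the condition $w(q_1)=w(q_2)$ must fail for $\dot\Theta=\partial_s\Theta_s$. This is the last assertion.
\end{proof}

Fix such a $b$ for the rest of this section.

\begin{lem}\label{compact}
Let $S_n$ be embedded solutions for $\Theta_{s_n}$ that fill $\Lambda$, where $s_n\to s_0$. Suppose that they have bounded area, fixed Euler characteristic, and $|\eta|\le c_0/(2m)$. Then a subsequence converges in the Hausdorff sense to a solution $S$ for $\Theta_{s_0}$ that is a filling or a nodal filling of $\Lambda$. If all $S_n$ carry $F$, so does $S$.
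\end{lem}

\begin{proof}
By Corollary \ref{unique}, every component of $S_n$ has boundary. So there are finitely many topological types. The geometry of $\{|x|\le1,\ |\xi|\le C_0+1\}$ is bounded uniformly in $u$. The area bound and the monotonicity lemma therefore confine the $S_n$ to a compact set.

Gromov's compactness theorem, in the form of \cite{IS}, applies to pseudoholomorphic curves in a compact set with totally real boundary condition, bounded area and bounded topology. A subsequence converges to a nodal curve, the images converge, and the homology class of the boundary is preserved. Let $S$ be the union of the nonconstant components of its normalization.

A closed component would cover a closed solution. By Lemma \ref{generic}, that solution is embedded or has one node. Separating the node creates a chord of degree $0$, since the two phases agree there. We would get a closed surface with all chords of degree at most $0$, contradicting Corollary \ref{unique}.

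By Lemma \ref{convex}, all boundary circles of $S$ cover components of $\Lambda$ positively. The total degree on each component is $1$. So $S$ is embedded near its boundary, and it is a solution. By Lemma \ref{generic} it is a filling or a nodal filling.

Suppose that $G_n$ is a sheaf along $S_n$ with boundary value $F$, and let $\delta>0$. Since $\partial_u\Theta_s$ is bounded below, all chords of $S_n\cup S_{n'}$ of length at least $\delta$ have $\theta_+>\theta_-$ when $n$ and $n'$ are large. By Proposition \ref{inter}, the sequence $G_n$ is Cauchy. Its limit has singular support in $S$ by (S3), and boundary value $F$ by (S4).
\end{proof}

\subsection{Opening a node}

\begin{prop}\label{neck}
Let $S$ be a nodal solution for $\Theta_{s_0}$, and fix a side of $s_0$. There is a chart as in Section \ref{two} with the following property. For $s$ close to $s_0$ on that side, there are two smooth families of embedded solutions, isotopic to the lens and to the neck respectively. As $s\to s_0$, both converge to $S$, and so do their areas and slopes.
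\end{prop}

\begin{proof}
Let $S_s$ be the continuation of $S$ as an immersed solution. Choose strict charts, depending smoothly on $s$, in which its two branches are the $1$-jets of $\pm(|x|^2-d(s))/2$. By Lemma \ref{generic}, $d'(s_0)\ne0$. Label the branches so that $d>0$ on the chosen side. Then $S_s$ is isotopic to the lens.

At the node, the standard symplectic form and $\operatorname{Im}(e^{-i\Theta}\Omega)$ are the real and imaginary parts of a complex symplectic form. The group $SL_2(\C)$ is transitive on ordered pairs of distinct complex lines. We may therefore choose the chart so that, at the node and for $s=s_0$, the $I$-complex lines are the Lagrangian planes on which $dx_1\wedge dx_2=d\xi_1\wedge d\xi_2$. The model $u=\pm g_a(|x|)$ is holomorphic for this constant structure, since the Hessian of $g_a(|x|)$ has determinant $1$. It has conformal coordinates $(\tau,\phi)$ with $r=|x|=\sqrt a\cosh\tau$.

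\emph{The approximate solution.} Put $N=|\log a|$, and define $a=a(s)$ by $d=aN/2$. Then
\[
v:=g_a(r)-\tfrac12(r^2-d)=-\tfrac a2\log r+O(a).
\]
For $r\ge2\sqrt a$ and $k\ge1$ we have $|\nabla^kv|=O(ar^{-k})$. Cut off $v$ at a fixed small radius. This gives an embedded surface $\Sigma_a$, isotopic to the neck and equal to $S_s$ elsewhere. Extend $r$ to a positive function on $\Sigma_a$ that is constant away from the chart. All H\"older norms below are taken on unit balls of a metric that is uniformly equivalent to $r^{-2}$ times the induced one, and equals $d\tau^2+d\phi^2$ on the uncut part of the neck.

View $\theta-\Theta_s$ as a function of a point and a Lagrangian plane. In the chart, subtract from it the function of the plane obtained by freezing the point at the node and setting $s=s_0$. The frozen function vanishes on the model neck and on the two branches. The difference has bounded derivatives, and it and its derivatives in the plane variable are $O(r)$. It vanishes on the branches. Hence on $\Sigma_a$,
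\[
\theta-\Theta_s=O\bigl(r|\nabla^2v|+|\nabla v|+|v|\bigr)=O(a/r)
\]
for $r\ge2\sqrt a$. The bound $O(a/r)$ is immediate for $r\le2\sqrt a$ and in the cutoff region. It also holds in the H\"older norms.

Multiply the equation by a function comparable to $r^2$ that equals the conformal factor of the frozen metric on the neck. For the $1$-jet of a function $w$ on $\Sigma_a$, vanishing on the boundary, it becomes
\[
e+\widehat{\cL}w+\cQ(w)=0,\qquad e=O(ar).
\]
On the neck, $\widehat{\cL}$ is $\partial_\tau^2+\partial_\phi^2$, plus first and second order terms with coefficients $O(r)$, plus a negative zeroth order coefficient comparable to $-r^2$. Put $\ell=1+|\log r|$ and $\varpi=r+a/(Nr^2)$. Define
\[
\|w\|=\sup\bigl(|w|+\ell\,\|dw\|_{C^{1,1/2}}\bigr),\qquad
\|f\|'=\sup\ \varpi^{-1}\|f\|_{C^{0,1/2}} .
\]
Thus $\|e\|'=O(a)$.

\emph{The linear estimate.} We claim that $\|w\|\le C\|\widehat{\cL}w\|'$, with $C$ independent of $a$. Suppose that $\|\widehat{\cL}w\|'\le1$. We have $\partial_\tau^2r=r$ and $\partial_\tau^2\log r=a/r^2$. So for a large constant $C_1$, the bounded positive function
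\[
B=C_1-2r-N^{-1}\log r
\]
satisfies $\widehat{\cL}B\le-\varpi$. The maximum principle and the Schauder estimates bound $w$ in $C^{2,1/2}$. On the neck it follows that $(\partial_\tau^2+\partial_\phi^2)w=O(\varpi)$.

Take a point where $\ell$ is large, and the subcylinder of length $\ell$ centered there. Both the supremum and the integral of $\varpi$ on it are $O(e^{-\ell/2}+1/N)=O(1/\ell)$. The average of $w$ over $\phi$ is bounded, so its derivative is $O(1/\ell)$ somewhere on the subcylinder, and hence everywhere on it. For the rest of $w$, the influence of the two ends decays exponentially, so this part is $O(1/\ell)$ near the center. The Schauder estimate for $w$ minus a constant now proves the claim.

\emph{The correction.} After rescaling by $1/r$, the surfaces $\Sigma_a$ have uniformly bounded geometry. We choose their charts $J^1\Sigma_a$ with the same scaled bounds. For $\|w\|,\|w'\|\ll aN$, Taylor's formula then gives
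\[
\|\cQ(w)-\cQ(w')\|_{C^{0,1/2}}\le C(\ell r)^{-2}(\|w\|+\|w'\|)\,\|w-w'\| .
\]
Treating $r\le a^{1/4}$ and $r\ge a^{1/4}$ separately shows that $(\ell r)^{-2}\le C\varpi/(aN)$. So $w\mapsto-\widehat{\cL}^{-1}(e+\cQ(w))$ preserves a ball of radius $O(a)$, and is a contraction there with constant $O(1/N)$. Its fixed point depends smoothly on $s\ne s_0$. The corresponding solution is $O(1/N)$-close to $\Sigma_a$ in the scaled $C^1$ norm. It is therefore embedded and isotopic to $\Sigma_a$, and it converges to $S$ as stated.
\end{proof}

We call these two families the {\bf standard continuations} of $S$ on the given side. An embedded solution has one standard continuation, given by the implicit function theorem. By Lemma \ref{node}(1) and (S1), on each side every $F$ carried by $S$ is carried by a standard continuation.

\subsection{Continuation of families}

\begin{thm}\label{continue}
Let $\cS$ be a finite set of embedded solutions at $s=0$ that fill $\Lambda$ and have $|\eta|\le c_0/(4m)$. For all $s<1$ close to $1$, there is a set $\cS_s$ of embedded solutions for $\Theta_s$ that fill $\Lambda$, with the same weight as $\cS$. If $\cS$ is complete, so is $\cS_s$.
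\end{thm}

\begin{proof}
Follow each member by its locally unique continuation. If it reaches a nodal solution as a standard continuation, let it leave as the standard continuation of the same type, lens or neck. The Euler characteristic is constant along the way, and the area and slope are continuous. By Lemma \ref{gronwall} and Gronwall's inequality, the area stays bounded and $|\eta|\le c_0/(2m)$.

Suppose that this defines $S_s$ for $s<s_0$, with finitely many nodal times in each compact subinterval. Choose non-nodal times $s_n\uparrow s_0$. By Corollary \ref{unique}(1) and the finiteness of $X(\Lambda)$, we may assume that all $S_{s_n}$ carry the same $F$. Lemma \ref{compact} gives a solution at $s_0$ that carries $F$. One of its standard continuations carries $F$ as well. By Corollary \ref{unique}(2), this continuation equals $S_{s_n}$ for large $n$. By local uniqueness it equals $S_s$ for all $s<s_0$ near $s_0$. So the process passes through $s_0$. It is therefore defined on $[0,1]$, with finitely many nodal times.

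The rule is reversible, so distinct members stay distinct. This proves the statement about weights.

By (S1), completeness persists between nodal times. Suppose that it holds just before a nodal time $s_0$, and let $F\in X(\Lambda)$. The member carrying $F$ converges to a solution $S$, which carries $F$ by Lemma \ref{compact}. So some standard continuation of $S$ to the right of $s_0$ carries $F$. The left continuation of the same type carries some element of $X(\Lambda)$. By completeness and Corollary \ref{unique}(2), it belongs to our set. Hence the right continuation does too.
\end{proof}

\section{Main Result}

In Section \ref{comparison} we use the phase equation to compare compatible families. In Sections \ref{skeinsec} and \ref{reduce} we construct a complete compatible family of weight $R_\Lambda$. Section \ref{apps} contains the proofs of the results stated in the introduction.

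\subsection{Comparison of families}\label{comparison}

\begin{lem}\label{adapt}
Let $\cS$ be a compatible family. For all large $C_0$ and all large $m$, there is a background for which the members of $\cS$ are isotopic to distinct embedded solutions with $|\eta|<c_0/(4m)$.
\end{lem}

\begin{proof}
After a dilation, the members are conical over $|x|\ge1/4$. At a chord of degree $0$ we have $\theta_+-\theta_-=\beta_1+\beta_2-\pi$. Apply to the whole family the lift of a Hamiltonian isotopy, supported near the projection of this chord, that makes $\beta_1+\beta_2>\pi$. By \eqref{deg}, we may now assume that $\theta_+>\theta_-$ at every chord.

Over a neighborhood of any $p$, the grading extends to a function with positive $u$-derivative. This is clear in case (1) of Definition \ref{compat}. In case (2), take $u$ plus a H\"older extension of the function $\theta-u$ of $p$. Where $|x|>1/4$ or $|\xi|$ is large, take $\Theta^m$. Patch these functions by a partition of unity in $p$. For large $C_0$ and $m$, the difference between $\Theta^m$ and the result has, weakly, the sign of $u$ where $C_0-1\le|u|\le C_0$. So we can interpolate to $\Theta^m$ in this range and keep the $u$-derivative positive.

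Now mollify the H\"older functions. For every $\delta>0$ we obtain a background $\Theta$ with $|\Theta-\theta|\le\delta$ on all members. Moreover, $\partial_u\Theta$ is bounded below and $\Theta$ is locally bounded in some $C^{0,\beta}$, uniformly in $\delta$.

Fix a member $S$ and a strict chart $J^1S$. In this chart, $S$ solves the equation for the function $\theta_S+u$. Join that function linearly to $\Theta$ by functions $\Theta_\lambda$. Let $P(w)$ be the phase of the $1$-jet of $w$, minus $\theta_S$. We want to solve
\[
P(w)=\Theta_\lambda(j^1w)-\theta_S,\qquad w|_{\partial S}=0 .
\]
Fix $\gamma<\beta$. The derivative of $P$ at $0$ is the Laplacian plus a first order term. It is invertible, since $S$ has no closed component. So $\|w\|_{2,\gamma}\le C\|P(w)\|_{0,\gamma}$ on a small closed ball in $C^{2,\gamma}$.

Consider a solution in this ball. At a positive maximum of $w$ we have $dw=0$ and $P(w)\le0$, which forces $w\le C\delta$. Similarly $w\ge-C\delta$. By interpolation, $w$ is small in $C^1$. The right side of the equation is then small in $C^0$ and bounded in $C^{0,\beta}$, so it is small in $C^{0,\gamma}$. For small $\delta$, the solution therefore stays away from the boundary of the ball. The linearized equations are invertible by the maximum principle. The continuity method now gives a smooth solution for $\Theta$, which tends to $0$ in $C^{2,\gamma}$ as $\delta\to0$.
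\end{proof}

\begin{prop}\label{compare}
Let $\Lambda$ and $\Lambda'$ be sublinks of $\hL$. Let $\cS$ be a complete compatible family of fillings of $\Lambda$, and $\cS'$ a compatible family of fillings of $\Lambda'$.
\begin{enumerate}
\item If $\Lambda=\Lambda'$, the weight of $\cS'$ is at most that of $\cS$, coefficient by coefficient.
\item If $\cS'$ is complete, there are complete families with the weights of $\cS$ and $\cS'$ whose union is compatible.
\end{enumerate}
\end{prop}

\begin{proof}
Apply Lemma \ref{adapt} to both families, with the same $C_0$ and $m$. This gives backgrounds $\Theta_0$ and $\Theta_1$. Join them by a generic path, with $b$ so small that both sets of solutions persist. For $s$ close to $1$, Theorem \ref{continue} gives a complete set $\cT$ of solutions for $\Theta_s$ with the weight of $\cS$. There is also a set $\cT'$ of distinct solutions for $\Theta_s$ that are isotopic to the members of $\cS'$. If $\Lambda=\Lambda'$, Corollary \ref{unique} gives $\cT'\subset\cT$. This proves (1).

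For (2), we apply Lemma \ref{damp} to the distinct connected components $P_i$ of the members of $\cT\cup\cT'$. We must first arrange its hypotheses by perturbing the background. By unique continuation, there is a bump function $b'\ge0$ that is nonzero on $P_i$ and vanishes near $P_j$. Add $\lambda b'$ to the background. Then $P_j$ stays fixed, while $P_i$ moves with $w<0$ in its interior and with $\partial_\lambda\eta_i\ne0$, by the Hopf lemma.

By Sard's theorem, $\eta_i-\eta_j$ has simple zeros for almost every $\lambda$. The interiors are also disjoint for almost every $\lambda$. Indeed, work in a chart $J^1P_j$. At an interior intersection we have $du=w\,d\lambda\ne0$ on the total space of the family. So the intersection is a critical point of $\lambda$ on the surface $\{u=0\}$. Together the two conditions are open, so we can impose them for one pair after another.
\end{proof}

\subsection{Skein cobordisms}\label{skeinsec}

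Call a link $\Lambda$ {\bf good} if it has a complete compatible family of fillings of weight $R_\Lambda$. The empty link is good. A {\bf descent} in a front is a pair of adjacent strands of which the upper one has the larger potential.

\begin{lem}\label{skein}
A link $\Lambda$ is good in each of the following cases.
\begin{enumerate}
\item It is isotopic to a good link, or is the split union of a good link and a standard unknot.
\item Its front has a zigzag, or a cusp next to a crossing of its own two strands.
\item Removing an empty bigon, whose upper side has the larger potential, gives a good link.
\item At some descent, pushing the two strands through each other gives a good link $\Lambda_c$, and, if their potentials differ by $1$, pinching them into a pair of cusps gives a good link $\Lambda_p$.
\end{enumerate}
\end{lem}

\begin{proof}
To a movie of fronts $\Lambda_t$, constant near its ends, associate the trace of $e^{2t}\Lambda_t$. A chord or intersection point of such traces is a pair of points in a slice with the same $(\phi,y)$, whose height difference $\ell$ in the movie satisfies $\ell'+2\ell=0$. Its degree exceeds that of the chord of the slice by at most $1$.

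(1) A slow isotopy has a trace without chords, and sheaves extend over it by (S1). A split unknot can be moved over a separate interval of $S^1$. It bounds the standard disk, over which its sheaf extends. This multiplies both the weight and the ruling polynomial by $z^{-1}$.

(2) There are no rulings, and $X(\Lambda)$ is empty \cite{STZ}. Take the empty family.

(3) and (4). Strands with different potentials cannot switch, and paired strands cannot cross. So in (3) the rulings of the two links correspond. In (4), the rulings of $\Lambda$ that do not pair the two strands are those of $\Lambda_c$, and the others are those of $\Lambda_p$. Thus
\begin{equation}\label{rel}
R_\Lambda=R_{\Lambda_c}+zR_{\Lambda_p},
\end{equation}
where the last term is absent unless the potentials differ by $1$.

\emph{The crossing movie.} In (4), isotope the two strands to $u=\pm(\phi^2+\delta)$ over a small interval $|\phi|\le\phi_0$, with $\delta\ll\phi_0^2$. Make all other strands over this interval much steeper. Let $\beta(\phi)$ be a cutoff that is non-increasing in $|\phi|$, equals $1$ for $|\phi|\le\phi_0/2$, and vanishes near $|\phi|=\phi_0$. Let $k(t)$ be non-decreasing, with $k=-\delta$ for $t\le-2$, $k=\delta$ for $t\ge-1$, and $k'\ge2\delta$ where $|k|\le\delta/2$. Replace the strands by $\pm Z$, where
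\[
Z=\phi^2+\delta+(k(t)-\delta)\beta(\phi).
\]
The only moving chord of the slices is at $\phi=0$, with $\ell=2k$. The expression $k'+2k$ vanishes only when $k<0$, and this chord then has negative degree. So the trace is embedded, and for generic $k$ its chords are nondegenerate of degree at most $0$. For (3), use the same movie with $-\phi^2$ in place of $\phi^2$.

Describe a sheaf $F\in X(\Lambda)$ near the two strands as in Section \ref{two}. In (4), if $W$ is not acyclic, a complement to $M$ extends $F$ over the trace. In (3), the cohomology of $W$ lies in two different degrees. So the maps $M\to W$ on the two sides of the bigon are isomorphic, and again $F$ extends. Attaching the trace to a complete family for the lower link therefore proves (3). It also proves (4) when the potentials differ by more than $1$.

\emph{The pinching movie.} Suppose now that the potentials differ by $1$. Choose a function $\nu$ on $\Lambda$ that vanishes on the components not containing the two strands. On the other components, require that
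\begin{itemize}
\item $\nu=1-\phi^2$ on the upper strand and $\nu=-(1-\phi^2)$ on the lower one;
\item all zeros of $\nu$ are simple;
\item all other critical points are nondegenerate positive minima or negative maxima.
\end{itemize}
This is possible: on each of the two remaining arcs, use one critical point if the values at its ends have the same sign, and none otherwise.

Let $g(t)$ vanish for $t\ge0$, be positive for $t<0$, equal $e^{1/t}$ just to the left of $0$, satisfy $g'+2g<0$ on $[-2,0)$, and be constant for $t\le-3$. Let $\Gamma$ be a convex increasing function on $[-\delta/4,\infty)$ that is a multiple of $(v+\delta/4)^{3/2}$ near the endpoint and satisfies $\Gamma(v)=v$ for $v\ge\delta/4$. For a small $\varepsilon$, move $\Lambda$ by the $1$-jet of $\varepsilon g\nu$, and replace the two strands by
\[
u=\pm\Gamma(Y),\qquad Y=Z+\varepsilon g(t)(1-\phi^2).
\]
This is a movie from $\Lambda_p$ to $\Lambda$, and its trace has Euler characteristic $-1$. Every $F$ with $W$ acyclic extends over it.

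We check that the union of the two traces satisfies the local conditions of Definition \ref{compat}. Near $t=0$, the H\"older condition holds as in Lemma \ref{damp}. For $t<0$, the chords of the slices are of three kinds.
\begin{itemize}
\item Those near chords of $\Lambda$ have $\ell'=O(\varepsilon)$, so $\ell'+2\ell>0$.
\item Those at critical points of $\nu$ off the two strands have degree $-1$. They give chords of degree at most $0$, which are nondegenerate for generic $g$.
\item Those among the four sheets $\pm Z$ and $\pm\Gamma(Y)$ lie at $\phi=0$. Indeed, the functions $Z$, $\Gamma(Y)$ and $\Gamma(Y)\pm Z$ have nonzero $\phi$-derivative elsewhere, apart from $\Gamma(Y)$ at its cusps.
\end{itemize}
At $\phi=0$, we have already treated $\ell=2Z$. The conditions on $k$ give $\ell'+2\ell>0$ for $\ell=2\Gamma(Y)>0$ and for $\ell=\Gamma(Y)+Z$. For $\ell=\Gamma(Y)-Z$, convexity gives $\Gamma(Y)-Y\le\frac\delta2(1-\Gamma'(Y))$. Also $Y'>\delta$ wherever $\Gamma'(Y)<1$. Hence
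\[
\ell'+2\ell\le(1-\Gamma'(Y))(\delta-Y')+\varepsilon(g'+2g)<0 .
\]
So there are no further chords or intersections.

At the lower end, each component of $\Lambda_p$ either is a component of $\Lambda_c$ or is disjoint from $\Lambda_c$. So both are sublinks of one link. Proposition \ref{compare}(2) gives complete families for them, of weights $R_{\Lambda_c}$ and $R_{\Lambda_p}$, whose union is compatible. Attach the respective traces. The resulting family is compatible and complete, and its weight is $R_\Lambda$ by \eqref{rel}.
\end{proof}

\subsection{Reduction of fronts}\label{reduce}

\begin{prop}\label{good}
Every graded Legendrian link is good.
\end{prop}

\begin{proof}
Read a generic front from left to right. Between singularities, record the potentials of the strands from top to bottom as a word $(\mu_1,\dots,\mu_n)$. Order words first by length, and then by the number of pairs $i<j$ with $\mu_i>\mu_j$. Call a singularity \emph{expanding} if it is a left cusp or a crossing that creates a descent. These strictly increase the word. Call all other singularities \emph{contracting}.

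We claim the following. Let $T$ be a tangle that starts at the empty word and has only expanding singularities. Let $e$ be a contracting singularity, and let $U$ close up $Te$ to a link. Then $TeU$ is good, provided that $T'U$ is good for every expanding tangle $T'$ with the same ends as $Te$. The proposition follows by induction on the length of $U$, since an expanding tangle that ends at the empty word is empty.

We prove the claim by induction on the final word $\mu$ of $T$. Let $e_0$ be the last singularity of $T$. It suffices to use Lemma \ref{skein} to replace $e_0e$ by tangles in which every contracting singularity starts from a word smaller than $\mu$. The induction hypothesis then removes these singularities one at a time.

If $e_0$ and $e$ involve disjoint pairs of strands, interchange them. If they involve the same pair, they form a bigon, a split unknot, or a cusp next to a crossing. If they are two cusps sharing one strand, they form a zigzag. These cases are covered by parts (1)--(3) of Lemma \ref{skein}.

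Otherwise three strands are involved. Reflecting the front vertically and negating the potentials preserves all our rules. So we may assume that their potentials in $\mu$ are $a>b\ge c$, that $e_0$ involves $a$ and $b$, and that $e$ involves $b$ and $c$. We write tangles as sequences of words, and in each case apply Lemma \ref{skein}(4) to a descent $(a,c)$.

\emph{Two crossings}, $bac\to abc\to acb$. Use the descent in the first word. After a third Reidemeister move, the crossing branch becomes
\[
bac\to bca\to cba\to cab\to acb .
\]
After a second Reidemeister move, the pinching branch, if present, becomes $bac\to b\to acb$.

\emph{A left cusp and a crossing}, $c\to abc\to acb$. Use the descent in the last word. After a second Reidemeister move, the crossing branch becomes $c\to cab\to acb$. The pinching branch occurs only if $b=c$. After a first Reidemeister move it becomes $b\to acb$.

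\emph{A crossing and a right cusp}, $bac\to abc\to a$. Use the descent in the first word. There is no pinching branch, since $a-c\ge2$. After a second Reidemeister move, the crossing branch becomes $bac\to bca\to a$.

All the resulting words are smaller than $\mu$, which completes the induction.
\end{proof}

\subsection{The inequality}\label{apps}

\begin{thm}\label{char}
Every compatible family of fillings of $\Lambda$ has weight $P\preceq R_\Lambda$, and some compatible family has weight $R_\Lambda$.
\end{thm}

\begin{proof}
Proposition \ref{good} gives a complete compatible family of weight $R_\Lambda$. Now apply Proposition \ref{compare}(1).
\end{proof}

Subfamilies of compatible families are compatible, so this proves Theorem \ref{thm2}.

\begin{thm}\label{main}
Let $\Sigma$ be an exact Lagrangian cobordism with Maslov number $0$ from $\Lambda_-$ to $\Lambda_+$, and give these links the Maslov potentials induced by a grading of $\Sigma$. Then
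\[
z^{-\chi(\Sigma)}R_{\Lambda_-}(z)\preceq R_{\Lambda_+}(z).
\]
In particular, $\Lambda_+$ has at least as many graded normal rulings as $\Lambda_-$.
\end{thm}

\begin{proof}
By Theorem \ref{char}, $\Lambda_-$ has a compatible family of weight $R_{\Lambda_-}$. By Lemma \ref{attach}, $\Lambda_+$ has one of weight $z^{-\chi(\Sigma)}R_{\Lambda_-}$. Apply Theorem \ref{char} to $\Lambda_+$.
\end{proof}

\begin{cor}\label{equiv}
Let $\Sigma$ be a Lagrangian concordance between Legendrian knots $\Lambda_\pm$ with rotation number $0$. If they have the same number of graded rulings, then $R_{\Lambda_-}=R_{\Lambda_+}$, and the induced functor
\[
H^*\mathcal{A}ug_+(\Lambda_-;\F_q)\longrightarrow H^*\mathcal{A}ug_+(\Lambda_+;\F_q)
\]
is an equivalence for every finite field $\F_q$.
\end{cor}

\begin{proof}
The concordance is exact and has Maslov number $0$. By Theorem \ref{main}, the difference $R_{\Lambda_+}-R_{\Lambda_-}$ has non-negative coefficients. It vanishes at $z=1$, so it is zero.

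The homotopy cardinality of $\mathcal{A}ug_+(\Lambda;\F_q)$ equals $q^{tb(\Lambda)/2}R_\Lambda(q^{1/2}-q^{-1/2})$ by \cite{NRSS}. Concordant knots have the same Thurston--Bennequin number, so the two cardinalities agree. By \cite[Theorem 1.5]{Pan}, the functor is fully faithful. Hence it is injective on isomorphism classes, and each class makes the same contribution to the cardinality as its image. Every class contributes a positive amount, so no class is missed.
\end{proof}

\end{document}
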